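\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short construction of starshaped normal tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Normal tilings, starshaped sets, separable Banach spaces}

\begin{abstract}
Deville and Garc\'ia-Bravo proved that a Banach space with a Schauder basis has a normal tiling by starshaped sets, and Deville and Jim\'enez-Sevilla extended this to all separable Banach spaces. Both proofs pass through a convex tiling of the kind introduced by Preiss. We give a direct proof, valid in every separable normed space, which uses only one explicit sequence of seminorms and Voronoi cells. Each tile lies between two concentric balls of radii $1$ and $12$. We also shorten the construction of convex normal tilings of convex bodies in uniformly convex spaces.
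\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
Let $X$ be a real normed space, and write $B(c,r)$ and $B^\circ(c,r)$ for its closed and open balls. Closed sets $C_\alpha$ with non-empty interior form a {\em tiling} of $X$ if their union is $X$ and the intersection of any two of them has empty interior. We call the tiling {\em normal} if $B(c_\alpha,r)\subset C_\alpha\subset B(c_\alpha,R)$ for some points $c_\alpha$ and some $R>r>0$ independent of $\alpha$. A set $C$ is {\em starshaped} with respect to $c\in C$ if it contains the segment $[x,c]$ for every $x\in C$. A tiling is called starshaped, or convex, when all its tiles are.
\end{defn}

In finite dimensions, a starshaped normal tiling is obtained by sending each point to a nearest member of a maximal separated set. Klee \cite{Klee1,Klee2} made this method work in certain non-separable spaces $\ell_p(\Gamma)$. In $\ell_2$ it fails, because some points have no nearest member, as Fonf and Lindenstrauss showed \cite{FoLi}. Preiss \cite{Preiss} nevertheless found a convex normal tiling of $\ell_2$. Adapting his construction, Deville and Garc\'ia-Bravo \cite[Theorem 2.1]{DGB} obtained a starshaped normal tiling of every Banach space with a Schauder basis. Deville and Jim\'enez-Sevilla \cite[Theorem 2.2]{DJS} then did so for every separable Banach space.

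\medskip

The proofs in \cite{DGB} and \cite{DJS} have the same plan. After a renorming, one selects a norming, almost triangular system of vectors and functionals in each of a sequence of subspaces or quotients of $X$. Along these functionals one pulls back a five-piece tiling of a planar strip, with suitably adjusted parameters, and one adds a family of slabs. The resulting tilings are merged into a convex tiling of $X$ whose tiles stay near finite dimensional affine subspaces. Finally these tiles are cut by Voronoi cells.

The last step gives up convexity, and the point of this note is that there is no need to achieve it in the first place. At each level, we replace the infinitely many convex pieces by two non-convex sets given by a formula. The renorming, the norming systems, the planar tiling and the slabs all disappear. So does the bounded biorthogonal system needed in \cite{DJS}. We use only the Hahn--Banach theorem and compactness in finite dimensions. Unlike the earlier method, ours does not give convex tiles in $\ell_2$.

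\medskip

The proof is in Section \ref{sec:space}. Section \ref{sec:bodies}, which is independent of it, contains a shorter proof of the other principal result of \cite{DGB}, on convex bodies in uniformly convex spaces.

\section{Tiling separable normed spaces}\label{sec:space}

\begin{thm}\label{thm:main}
Every separable normed space $X$ has a countable tiling $\{C_k\}$ in which each $C_k$ is starshaped with respect to a point $c_k$, and
$$B(c_k,1)\subset C_k\subset B(c_k,12).$$
In particular, every Banach space with a Schauder basis has a starshaped normal tiling.
\end{thm}

Three ingredients come from earlier work. Sorting points by the last index at which they are large is the idea of Preiss. The left inequality in \eqref{eq:p} below appears as an estimate in \cite{DGB,DJS}, and the balls of our seminorms $p_n$ play the role of the central tiles $H_0^k$ of those papers. Lemma \ref{lem:voronoi} is the usual Voronoi argument (see \cite{Klee2} and \cite[Lemma 2.2]{DGB}), essentially as in \cite[Step 4]{DJS}. The new observation is that $p_n$ is affine along the segments that matter, see \eqref{eq:affine}. Because of this, the complement of a $p_n$-ball only has to be cut in two.

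A set is {\em locally closed} if it is the intersection of an open set and a closed set. We call a locally closed set $E\subset X$ a {\em tube} if there is a non-empty subset $F$ of a finite dimensional subspace, its {\em core}, such that:
\begin{enumerate}[(a)]
\item $[x,c]\subset E$ for all $x\in E$ and $c\in F$;
\item $B^\circ(c,1)\subset E$ for all $c\in F$;
\item every $x\in E$ is at distance at most $10$ from some point of $F$.
\end{enumerate}
The first lemma cuts the space into tubes, and the second cuts a tube into bounded pieces.

\begin{lem}\label{lem:tubes}
Every separable normed space $X$ is a countable disjoint union of tubes.
\end{lem}

\begin{proof}
A finite dimensional space is a tube with itself as core, so let $\dim X=\infty$. Take subspaces $\{0\}=V_0\subset V_1\subset\cdots$ with $\dim V_n=n$ and dense union. The seminorms $d_n(x)=\dist(x,V_n)$ decrease pointwise to $0$.

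For $n\ge1$ choose $e_n\in V_n$ with $\Vert e_n\Vert=d_{n-1}(e_n)=1$: subtract from a vector of $V_n\setminus V_{n-1}$ a nearest point of $V_{n-1}$, and normalize. The Hahn--Banach theorem gives a linear functional $f_n$ on $X$ with $f_n(e_n)=1$ and $|f_n|\le d_{n-1}$. Then $\Vert f_n\Vert=1$, and $|f_n|=d_{n-1}$ on $V_n=V_{n-1}\oplus\R e_n$. Define the continuous seminorms
$$p_n(x)=|f_n(x)|+2d_n(x).$$
They satisfy
\begin{equation}\label{eq:p}
d_{n-1}\le p_n\le 3d_{n-1}.
\end{equation}
The right inequality is clear. For the left one, let $v$ be a point of $V_n$ nearest to $x$. Then
$$d_{n-1}(x)\le d_{n-1}(v)+\Vert x-v\Vert=|f_n(v)|+\Vert x-v\Vert\le|f_n(x)|+2\Vert x-v\Vert=p_n(x).$$

By \eqref{eq:p}, $p_n(x)\to0$ for every $x$. We sort the points of $X$ by the last $n$ with $p_n(x)>3$, if there is one, and by the sign of $f_n(x)$. This partitions $X$ into the locally closed sets
\begin{align*}
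E_0&=\{x:\ p_m(x)\le3\text{ for all }m\ge1\},\\
E_n^+&=\{x:\ f_n(x)\ge0,\ \ p_n(x)>3,\ \ p_m(x)\le3\text{ for all }m>n\},\\
E_n^-&=\{x:\ f_n(x)<0,\ \ p_n(x)>3,\ \ p_m(x)\le3\text{ for all }m>n\},
\end{align*}
where $n\ge1$. The set $E_0$ is convex, and $B(0,1)\subset E_0\subset B(0,3)$ by \eqref{eq:p}, so it is a tube with core $\{0\}$. We check that $E_n^\pm$ is a tube with core
$$F_n^\pm=\{c\in V_n:\ \pm f_n(c)\ge4\}.$$

\begin{enumerate}[(a)]
\item Let $x\in E_n^\pm$, $c\in F_n^\pm$ and $y=(1-t)x+tc$ with $0\le t\le1$. The sign condition holds at $x$ and at $c$, hence at $y$. Since $c\in V_n$, we have $d_n(y)=(1-t)d_n(x)$. Therefore
\begin{equation}\label{eq:affine}
p_n(y)=\pm f_n(y)+2d_n(y)=(1-t)\,p_n(x)+t\,p_n(c)>3.
\end{equation}
For $m>n$ we have $p_m(c)=0$, so $p_m(y)=(1-t)p_m(x)\le3$. Thus $y\in E_n^\pm$.

\item Let $c\in F_n^\pm$ and $\Vert y-c\Vert<1$. Then $p_n(y)\ge\pm f_n(y)>3$, while for $m>n$ we have $p_m(y)\le3d_{m-1}(y)\le3\Vert y-c\Vert<3$. Thus $y\in E_n^\pm$.

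\item Let $x\in E_n^\pm$. Since $d_n(x)\le p_{n+1}(x)\le3$, there is $v\in V_n$ with $\Vert x-v\Vert\le3$. Then $\pm f_n(v)\ge-3$, so $v\pm7e_n$ belongs to $F_n^\pm$, and its distance to $x$ is at most $10$.\qedhere
\end{enumerate}
\end{proof}

\begin{lem}\label{lem:voronoi}
Every tube $E$ is a countable disjoint union of locally closed sets $A_i$, where $A_i$ is starshaped with respect to a point $c_i$ and $B^\circ(c_i,1)\subset A_i\subset B(c_i,12)$.
\end{lem}

\begin{proof}
Take a maximal subset of the core with mutual distances at least $2$. It lies in a finite dimensional subspace, so each ball contains only finitely many of its points. Hence we can list it as a finite or infinite sequence $c_1,c_2,\dots$, and every point of $X$ has a nearest $c_i$. Assigning to each point of $E$ its first nearest $c_i$ partitions $E$ into the sets
$$A_i=\{x\in E:\ \Vert x-c_i\Vert<\Vert x-c_j\Vert\text{ for }j<i,\ \ \Vert x-c_i\Vert\le\Vert x-c_j\Vert\text{ for }j>i\}.$$
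Each $A_i$ is locally closed, as only finitely many of these inequalities are strict. Property (b) and the separation of the $c_j$ give $B^\circ(c_i,1)\subset A_i$. Property (c) and maximality put every point of $E$ within $10+2$ of some $c_j$, so $A_i\subset B(c_i,12)$. Finally, let $x\in A_i$ and $y\in[x,c_i]$. Then $y\in E$ by (a), and for every $j$,
$$\Vert y-c_j\Vert-\Vert y-c_i\Vert\ge\Vert x-c_j\Vert-\Vert x-y\Vert-\Vert y-c_i\Vert=\Vert x-c_j\Vert-\Vert x-c_i\Vert.$$
Hence $y\in A_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two lemmas partition $X$ into countably many locally closed sets $A_k$, starshaped with respect to points $c_k$, with $B^\circ(c_k,1)\subset A_k\subset B(c_k,12)$. The closures $C_k=\overline{A_k}$ cover $X$, are starshaped with respect to the same points, and satisfy $B(c_k,1)\subset C_k\subset B(c_k,12)$.

Suppose that $C_k\cap C_l$ contains a non-empty open set $U$. Since $A_k$ is locally closed, $A_k=G\cap C_k$ for some open $G$, so $U\cap A_k=U\cap G$ is open. This set is non-empty because $U\subset\overline{A_k}$, and then it meets $A_l$ because $U\subset\overline{A_l}$. Therefore $k=l$.
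\end{proof}

\begin{rem}
The ratio $R/r=12$ holds for the given norm of any separable space. For comparison, \cite{DGB} reaches $148$ after renorming a space with a basis, and \cite{DJS} reaches any number above $117.5$ in a separable Banach space.
\end{rem}

\begin{rem}
The tiling is also locally finite. This is clear in finite dimensions. Otherwise, given $x$, take $N$ with $d_N(x)<1$. By \eqref{eq:p}, the open neighbourhood $U=B^\circ(x,1)\cap\{d_N<1\}$ of $x$ misses $E_n^\pm$, and hence its closure, for all $n>N$. Each of the finitely many remaining tubes has only finitely many centres $c_k$ in $B(x,13)$, so $U$ meets only finitely many tiles.

By Corson's theorem \cite{Corson}, bounded convex tiles cannot behave in this way in an infinite dimensional reflexive space. If normality is not required, locally finite tilings by bounded starshaped sets were already known in every normed space \cite{FPZ}.
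\end{rem}

\section{Tiling convex bodies in uniformly convex spaces}\label{sec:bodies}

The next statement is \cite[Theorem 4.1]{DGB}.

\begin{thm}\label{thm:bodies}
Let $C$ be a closed bounded convex set with non-empty interior in a uniformly convex Banach space, and let $\varepsilon>0$. Then there is $\rho>0$ such that $C$ is a union of closed convex sets $T_\alpha$ whose pairwise intersections have empty interior, and which satisfy $B(c_\alpha,\rho)\subset T_\alpha\subset B(c_\alpha,\varepsilon)$ for suitable points $c_\alpha$.
\end{thm}

As in \cite{DGB}, we remove slices one at a time. We measure the depth of each slice against the radius of the set that remains, so that one recursion replaces the two nested inductions used there.

\begin{proof}
After translating, rescaling and decreasing $\varepsilon$, we may assume that $B(0,\eta)\subset C\subset B(0,1)$ with $0<2\eta\le\varepsilon<1$. By uniform convexity there is $t\in(0,1/6)$ such that $\Vert y-z\Vert\le\varepsilon$ whenever $y,z\in B(0,1)$ and $\Vert (y+z)/2\Vert\ge1-3t$. Put $\rho=t\eta$.

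Let $D$ be closed and convex, with $B(0,\eta)\subset D\subset C$ and $s=\sup_{y\in D}\Vert y\Vert>\varepsilon$. Choose $x\in D$ and a functional $f$ of norm one with $f(x)>(1-t)s$. Put $c=(1-t)x$ and
$$T(D)=\{y\in D:\ f(y)\ge(1-3t)s\},\qquad D'=\{y\in D:\ f(y)\le(1-3t)s\}.$$
\begin{itemize}
\item We have $x\notin D'$, and $B(0,\eta)\subset D'$ because $(1-3t)s>\varepsilon/2\ge\eta$.
\item The ball $B(c,\rho)=(1-t)x+tB(0,\eta)$ lies in $D$, and on it $f\ge(1-t)^2s-ts\ge(1-3t)s$. Hence $B(c,\rho)\subset T(D)$.
\item If $y\in T(D)$, then $y/s$ and $c/s$ lie in $B(0,1)$, and $f$ is at least $1-3t$ at their midpoint. Hence $\Vert y-c\Vert\le s\varepsilon\le\varepsilon$.
\end{itemize}

Set $D_0=C$ and $D_{\alpha+1}=D_\alpha'$, take intersections at limit ordinals, and stop at the first $\mu$ with $D_\mu\subset B(0,\varepsilon)$. Such a $\mu$ exists because the sets decrease strictly. The tiles are $T_\alpha=T(D_\alpha)$ for $\alpha<\mu$, together with $T_\mu=D_\mu$, which lies between $B(0,\rho)$ and $B(0,\varepsilon)$. If $y\in C\setminus D_\mu$, the first $\beta$ with $y\notin D_\beta$ is a successor $\alpha+1$, and then $y\in T_\alpha$. So the tiles cover $C$. If $\alpha<\beta\le\mu$, then $T_\alpha\cap T_\beta\subset T_\alpha\cap D_{\alpha+1}$, which lies in a hyperplane.
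\end{proof}

\end{document}
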